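\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\term}[1]{\textbf{\emph{#1}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\src}{\mathsf{source}}
\newcommand{\rd}{\mathsf{read}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\diag}{diag}

\title{Undecidability for Random Walks\\ in Random Environment on a Strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

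\begin{document}
\maketitle

\begin{abstract}
We consider random walks on the strip $\Z\times\{1,\dots,m\}$ in an i.i.d.\ random environment that takes finitely many values, with rational and strictly positive transition probabilities. For $m=1$, Solomon's criteria settle recurrence and ballisticity by a finite computation. For larger widths, the known criteria involve infinite products of random matrices. We show that they cannot be replaced by any finite computation.

Recurrence is undecidable at width $6$. More precisely, it is $\Pi^0_1$-complete: the Lyapunov exponent that governs it can be approximated to any precision, but no algorithm decides whether it is zero. Ballisticity is undecidable at width $16$, even for walks known to be transient.

Both results hold for arbitrarily small perturbations of the symmetric walk. As a consequence, recurrence is also undecidable for uniformly elliptic walks on $\Z$ with jumps of length at most $11$, in a stationary environment with finite range of dependence.
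\end{abstract}

\section{Introduction}

Three choices specify a question about a random walk in a one-dimensional random environment.

The first is the \emph{geometry}. The walk may move between neighbouring points of $\Z$, it may make bounded jumps on $\Z$, or it may move between neighbouring levels of a strip $\Z\times\{1,\dots,m\}$. The strip model, due to Bolthausen and Goldsheid~\cite{BG00}, contains the other two. It also describes walks on $\Z$ that carry a finite memory.

The second is the \emph{law of the environment}. We take the tamest one available: the levels of the strip draw their transition probabilities independently from a finite list, and all these probabilities are rational and positive. Such a model is a finite object, which can be given to an algorithm.

The third is the \emph{property} under study. The two basic ones are recurrence, and ballisticity, that is, escape at a positive speed. A walk in a random environment may be transient without being ballistic.

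\medskip
For nearest-neighbour walks on $\Z$, Solomon~\cite{Sol75} characterised both properties in 1975. If $\rho$ is the ratio between the probabilities of a left step and of a right step at a given site, the walk is recurrent exactly when $\E\log\rho=0$, and it has positive speed exactly when $\E\rho<1$. For a finite list of rational values, each condition is a comparison between two rational numbers.

Characterisations are also known beyond this case, starting with those of Key~\cite{Key84} for bounded jumps and of Bolthausen and Goldsheid~\cite{BG00} for strips. However, they are stated in terms of Lyapunov exponents or of related limits. That they are less explicit than Solomon's criteria, and that the exponents are in general out of reach of exact computation, is a recognised gap in the theory; see for instance the introductions of~\cite{Roi08,Slo21}. We study the weakest precise form of the request for an explicit criterion: is there \emph{any} algorithm that tells from the list of transition probabilities whether the walk on the strip is recurrent, or whether it is ballistic? We answer both questions negatively.

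\subsection*{Contributions}

Our main result is that recurrence is undecidable for models of width $6$ (Theorem~\ref{thm:rec}). From a two-counter machine we construct a model whose walk is recurrent if the machine runs forever, and transient if it halts.

The difficulty is that a random environment almost never spells out a correct computation, while recurrence requires an exact balance. The incorrect computations must therefore contribute exactly zero. We represent the value $n$ of a counter by the polynomial $(1-z)(1-qz)\cdots(1-q^{n-1}z)$. On the exponents of monomials, each counter instruction then acts as a signed sum of affine maps, and illegal steps cancel (Proposition~\ref{prop:signed}). Next we build environments that have an explicit harmonic function. In them, words are evaluated both from left to right and from right to left, and the two directions contribute to the drift with opposite signs. What remains of the drift is a sum of iterated differences of $\artanh$, all of the same sign, and this sum is empty unless the machine halts.

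A second construction shows that ballisticity is undecidable for transient models of width $16$ (Theorem~\ref{thm:bal}).

On the positive side, the Lyapunov exponent is a computable real number (Theorem~\ref{thm:comp}). This is to be expected from known contraction properties, and we include a proof because it identifies recurrence as $\Pi^0_1$-complete (Theorem~\ref{thm:complete}). Finally, we transfer the main result to walks with bounded jumps on $\Z$ in finitely dependent environments (Theorem~\ref{thm:Z}). Our results do not cover the narrower class of walks on $\Z$ in which the individual sites are i.i.d.

\subsection*{Related Work}

After the recurrence criteria of~\cite{Key84,BG00}, the speed was studied by Br\'emont~\cite{Bre04} for bounded jumps, and by Goldsheid~\cite{Gol08} and Roitershtein~\cite{Roi08} for strips. Explicit criteria exist for special laws, notably for Dirichlet environments with bounded jumps, by work of Tournier~\cite{Tou15} and Slonim~\cite{Slo21}. For a walk already known to be recurrent, Bolthausen and Goldsheid~\cite{BG08} gave an explicit algebraic condition that implies Sinai's $(\log t)^2$ behaviour. We know of no earlier undecidability result for these models.

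The closest negative results are the following two. Tsitsiklis and Blondel~\cite{TB97} proved that the Lyapunov exponent of a random product of integer matrices cannot be approximated by an algorithm. Their proof rests on products that vanish, so it does not apply here, where the matrices are positive and the exponent can be approximated. Gamarnik~\cite{Gam02} proved that stability is undecidable for homogeneous random walks in an orthant. There the coordinates of the walk store the counters and the faces provide zero tests. Our walks have a single unbounded coordinate and no boundary.

We use several classical ideas. The polynomials above are the $q$-shifted factorials, and our decrement is a version of the $q$-derivative~\cite{GR04}. Hiding arbitrary matrices in small perturbations of a uniform stochastic matrix is Turakainen's device from the theory of probabilistic automata~\cite{Tur69}. Classifying a walk in a random environment by means of an explicit martingale is the method of Comets, Menshikov and Popov~\cite{CMP98}. Turning a Lyapunov exponent into a series by inserting singular matrices appears, for instance, in the work of Lima and Rahibe~\cite{LR94}.

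\subsection*{Organisation of the Paper}

Section~\ref{sec:prelim} defines the models and states the results that we quote. Section~\ref{sec:comp} shows how to approximate the Lyapunov exponent. Sections~\ref{sec:rec} and~\ref{sec:bal} contain the undecidability proofs for recurrence and for ballisticity. Section~\ref{sec:cor} draws two corollaries.

\section{Preliminaries}\label{sec:prelim}

The norm $\|\cdot\|$ of a matrix is the largest sum of the absolute values of the entries in a row. Row and column vectors are regarded as matrices, and $\one$ is the column vector of ones. We write $\N=\{0,1,2,\dots\}$, and $|w|$ for the length of a word $w$.

\subsection{Random Walks in Random Environment on a Strip}

A \term{layer} of width $m$ is a triple $(P,Q,R)$ of $m\times m$ matrices with \emph{positive rational} entries such that $(P+Q+R)\one=\one$. An \term{environment} is a sequence $\omega=(P_n,Q_n,R_n)_{n\in\Z}$ of layers. It defines a Markov chain $(Z_t)_{t\ge0}$ on $\Z\times\{1,\dots,m\}$, the \term{walk}, which moves from $(n,i)$ to $(n+1,j)$, $(n-1,j)$ and $(n,j)$ with respective probabilities $P_n(i,j)$, $Q_n(i,j)$ and $R_n(i,j)$. The set $\{n\}\times\{1,\dots,m\}$ is \term{level} $n$, and $X_t$ is the level of $Z_t$. Unless stated otherwise, $Z_0=(0,1)$. We write $E_\omega$ for expectation over the walk in the environment $\omega$.

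A \term{model} of width $m$ is a non-empty finite set of \term{types}, together with a layer of width $m$ for each type. Each level receives a uniformly random type, independently of the others, and this determines the environment. We write $\E$ for expectation over the types. Distinct types may have the same layer, so this allows any rational weights on the layers. We let $\kappa$ be the least entry occurring in the layers of the model.

A model is \term{recurrent} if almost surely $\limsup X_t=+\infty$ and $\liminf X_t=-\infty$. It is \term{transient to the right} if almost surely $X_t\to+\infty$, and similarly to the left. It is \term{ballistic} if $X_t/t$ converges almost surely to a positive constant. The \term{recurrence problem} is the following.

\begin{center}\fbox{\begin{tabular}{rl}
\textbf{INPUT:} & A model\\
\textbf{QUESTION:} & Is it recurrent?
\end{tabular}}\end{center}

\noindent The \term{ballisticity problem} is the following.

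\begin{center}\fbox{\begin{tabular}{rl}
\textbf{INPUT:} & A model\\
\textbf{QUESTION:} & Is it ballistic?
\end{tabular}}\end{center}

\subsection{Known Criteria}

For a stochastic $m\times m$ matrix $\psi$, let
\[
\Psi_n(\psi)=(I-R_n-Q_n\psi)^{-1}P_n,\qquad A_n(\psi)=(I-R_n-Q_n\psi)^{-1}Q_n .
\]
Since $\|R_n+Q_n\psi\|\le1-\kappa$, these matrices are well defined, and the entries of $A_n(\psi)$ lie in $[\kappa,1/\kappa]$. The matrix $\Psi_n(\psi)$ is stochastic.

\begin{theorem}[\cite{BG00}; in this form, {\cite[Section~2.2]{BG08}}]\label{thm:BG}
For every model, the following hold.
\begin{enumerate}
\item[(a)] Almost surely, $\Psi_{n-1}\circ\dots\circ\Psi_{n-k}(\psi)$ converges as $k\to\infty$, uniformly in $\psi$, to a matrix $\zeta_n$ that does not depend on $\psi$. Moreover $\zeta_{n+1}=\Psi_n(\zeta_n)$.
\item[(b)] Almost surely, $\frac1n\log\|A_n(\zeta_n)\cdots A_1(\zeta_1)\|$ converges to a constant $\lambda$, the Lyapunov exponent of the model. The model is recurrent if $\lambda=0$, transient to the right if $\lambda<0$, and transient to the left if $\lambda>0$.
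\end{enumerate}
\end{theorem}

Let $T$ be the hitting time of level $1$.

\begin{theorem}[{\cite[Theorem~2.1 and Lemma~3.6]{Roi08}}]\label{thm:Roi}
If a model is transient to the right, then $X_t/t$ converges almost surely to a constant $v\ge0$. The number $1/v\in[1,\infty]$ is the mean of $T$, over both the environment and the walk, when the starting site is drawn from a certain distribution on level $0$ that depends on the environment.
\end{theorem}

For two sites of the same level, the law of the first step from one is at least $\kappa$ times the law of the first step from the other. So the starting site changes the mean of $T$ by a bounded factor only. Thus a model that is transient to the right is ballistic if and only if $\E E_\omega T<\infty$.

We also need Atkinson's recurrence theorem.

\begin{theorem}[\cite{Atk76}]\label{thm:Atk}
If $(\xi_n)$ is a stationary ergodic sequence of integrable real random variables with mean zero, then $\liminf_n|\xi_1+\dots+\xi_n|=0$ almost surely.
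\end{theorem}

\subsection{Counter Machines}

A \term{two-counter machine} has finitely many states and two counters with values in $\N$, initially zero. In each non-halting state, it either increments a counter, or it tests a counter, taking one branch if the counter is zero and decrementing it and taking another branch otherwise. Halting of these machines is $\Sigma^0_1$-complete~\cite{Min67}.

We shall keep the state in a third counter. For $j\in\{1,2,3\}$, consider three partial maps on $\N^3$, called \term{instructions}. The instruction $\inc_j$ adds $1$ to coordinate $j$. The instruction $\dec_j$ subtracts $1$ from it, and is defined when it is positive. The instruction $\zero_j$ changes nothing, and is defined when coordinate $j$ is zero. A \term{rule} is a finite sequence of instructions, executed from left to right. A finite set of rules is \term{deterministic} if at most one of them applies to each element of $\N^3$. Its \term{run} is the finite or infinite sequence obtained from $(0,0,0)$ by applying one rule per step for as long as possible.

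\begin{lemma}\label{lem:rules}
From a two-counter machine one can compute a deterministic set of rules whose run returns to $(0,0,0)$ if and only if the machine halts. Any return is preceded by at least one decrement.
\end{lemma}

\begin{proof}
Number the states $0,\dots,h$, where $0$ is initial and $h\ge1$ is halting. We may assume that state $0$ is never re-entered and that the counters are emptied before halting. For each branch from a state $i$ to a state $i'$ that performs the instruction $o$, take the rule $\dec_3^{\,i}\,\zero_3\,o\,\inc_3^{\,i'}$. Add the rule $\dec_3^{\,h}\,\zero_3$. The run simulates the machine, and only the last rule ends with a zero in the third coordinate.
\end{proof}

\section{Computability of the Lyapunov Exponent}\label{sec:comp}

We begin with the positive result. It is used only in Section~\ref{sec:degree}.

\begin{theorem}\label{thm:comp}
Given a model and a rational $\gamma>0$, one can compute a rational number within $\gamma$ of its Lyapunov exponent.
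\end{theorem}

\begin{proof}
For a stochastic matrix $\psi$, let $\psi_1=\psi$, $\psi_{n+1}=\Psi_n(\psi_n)$, and $\Pi_k(\psi)=A_k(\psi_k)\cdots A_1(\psi_1)$. Let $U_k$ and $L_k$ be the largest and the smallest row sum of $\Pi_k(\psi)$, over all rows and all $\psi$. They depend only on the types of levels $1,\dots,k$. Given these types, they are positive algebraic numbers, computable by quantifier elimination over the reals~\cite{Tar51}. Hence
\[
u_k=\tfrac1k\,\E\log U_k\qquad\text{and}\qquad l_k=\tfrac1k\,\E\log L_k
\]
can be computed to any precision.

On non-negative matrices, the largest row sum is submultiplicative and the smallest is supermultiplicative. Cutting the product in Theorem~\ref{thm:BG}(b) into blocks of length $k$ and applying the law of large numbers gives $l_k\le\lambda\le u_k$. It remains to show that $u_k-l_k\to0$.

Let $\delta_n$ be the largest value of $|\log A_n(\psi_n)(i,j)-\log A_n(\psi'_n)(i,j)|$ over all $i,j$ and all initial matrices $\psi,\psi'$. The variables $\delta_n$ are uniformly bounded. By stationarity, $\delta_n$ has the law of the same quantity at level $0$ for the recursion started at level $1-n$. The latter tends to $0$ almost surely, by Theorem~\ref{thm:BG}(a). So $\E\delta_n\to0$.

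Two row sums of the same matrix $\Pi_k(\psi)$ differ by a factor of at most $\kappa^{-2}$, because the entries of its leftmost factor lie in $[\kappa,1/\kappa]$. Therefore $\log(U_k/L_k)\le2\log(1/\kappa)+\delta_1+\dots+\delta_k$, and $u_k-l_k\to0$.
\end{proof}

\section{Undecidability of the Recurrence Problem}\label{sec:rec}

This section is devoted to our main result.

\begin{theorem}\label{thm:rec}
The recurrence problem is undecidable for models of width $6$. More precisely, from a two-counter machine one can compute a model of width $6$ that is transient to the right if the machine halts, and recurrent otherwise.
\end{theorem}

In Section~\ref{sec:signed} we express halting as the positivity of a series indexed by words. In Section~\ref{sec:harm} we describe a family of environments whose drift can be read from a linear system. In Section~\ref{sec:red} we choose an environment in this family whose drift is given by the series.

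\subsection{Simulating Counters by Cancellation}\label{sec:signed}

A \term{signed system} is a finite alphabet $\Sigma$ together with, for each $a\in\Sigma$, a sign $\sigma(a)\in\{-1,1\}$ and an affine map $\varphi_a:\Z^4\to\Z^4$ with integer coefficients. For $w=a_1\cdots a_k$, let $\sigma(w)=\sigma(a_1)\cdots\sigma(a_k)$, and let $x(w)$ be the first coordinate of $\varphi_{a_k}\circ\dots\circ\varphi_{a_1}(0)$.

Let $N_a$ be the $5\times5$ matrix that maps the column $(1,\xi)$ to $(1,\varphi_a(\xi))$ for all $\xi\in\Z^4$. With $\iota=(1,0,0,0,0)^{\top}$ and $\ell=(0,1,0,0,0)$, we have
\[
x(w)=\ell N_{a_k}\cdots N_{a_1}\iota .
\]
Fix any rational $\eps>0$ such that $\eps\|N_a\|\le10^{-5}$ for all $a$, and let
\[
\theta(w)=\eps^{|w|+2}\,x(w).
\]
Then $\eps\le10^{-5}$ and $|\theta(w)|\le\eps^2$.

A function $f:(-1,1)\to\R$ is \term{admissible} if it is smooth, $f(0)=0$, and all its derivatives of order at least $1$ are positive on $(0,1)$. The functions $\artanh$ and $\xi\mapsto\xi/(1-\xi)$ are admissible, as their power series show. For admissible $f$ and $0<p<1/|\Sigma|$, the series
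\[
S(f,p)=\sum_{w\in\Sigma^*}p^{|w|}\,\sigma(w)\,f(\theta(w))
\]
converges absolutely.

\begin{proposition}\label{prop:signed}
From a two-counter machine one can compute a signed system such that $x$ is not identically zero and, for all $\eps$, $f$ and $p$ as above,
\[
S(f,p)>0\ \text{ if the machine halts},\qquad S(f,p)=0\ \text{ otherwise}.
\]
\end{proposition}

\begin{proof}
We work with integer Laurent polynomials in $q,z_1,z_2,z_3$. For $(x,\nu)\in\Z\times\Z^3$, write $[x,\nu]$ for the monomial $q^xz_1^{\nu_1}z_2^{\nu_2}z_3^{\nu_3}$. Let $e_1,e_2,e_3$ be the unit vectors of $\Z^3$. We turn each instruction into a linear operator by setting
\begin{align*}
\inc_j[x,\nu]&=[x+\nu_j,\ \nu]-[x+\nu_j,\ \nu+e_j],\\
\dec_j[x,\nu]&=[x+1-\nu_j,\ \nu-e_j]-[x+1,\ \nu-e_j],\\
\zero_j[x,\nu]&=[x,\ \nu-\nu_je_j].
\end{align*}
If a Laurent polynomial $\mu$ is viewed as a function of $z=z_j$, with the other variables as parameters, these operators send $\mu(z)$ respectively to
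\[
(1-z)\,\mu(qz),\qquad \frac qz\bigl(\mu(z/q)-\mu(z)\bigr),\qquad \mu(1).
\]

Let $\mu_n(z)=\prod_{i=0}^{n-1}(1-q^iz)$, so that $\mu_0=1$. For $n\ge1$ we have
\[
\mu_n(z/q)-\mu_n(z)=\mu_{n-1}(z)\bigl((1-z/q)-(1-q^{n-1}z)\bigr)=\frac zq\,(q^n-1)\,\mu_{n-1}(z).
\]
Consequently $\inc_j\,\mu_n=\mu_{n+1}$ for all $n\ge0$, and
\[
\dec_j\,\mu_0=0,\qquad \zero_j\,\mu_0=\mu_0,\qquad
\dec_j\,\mu_n=(q^n-1)\,\mu_{n-1},\qquad \zero_j\,\mu_n=0\qquad(n\ge1).
\]
Represent $c\in\N^3$ by $\Phi_c=\mu_{c_1}(z_1)\mu_{c_2}(z_2)\mu_{c_3}(z_3)$. An instruction that is undefined at $c$ sends $\Phi_c$ to $0$. An instruction that maps $c$ to $c'$ sends $\Phi_c$ to $\Phi_{c'}$, multiplied by $q^n-1$ if it decrements a counter of value $n$. All the operators commute with multiplication by $q$.

Take the rules of Lemma~\ref{lem:rules}. For each rule, compose the operators of its instructions in their order of execution, and let $\Gamma$ be the sum of these compositions. Expanding it gives a finite expression
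\[
\Gamma[\xi]=\sum_{a\in\Sigma}\sigma(a)\,[\varphi_a(\xi)]\qquad(\xi\in\Z^4),
\]
with signs $\sigma(a)$ and affine maps $\varphi_a$. We add two letters with opposite signs and the same map $(x,\nu)\mapsto(x+1,\nu)$. They do not change $\Gamma$, and they ensure that $x$ is not identically zero. This defines the signed system.

Fix $k\ge1$. Setting $z_1=z_2=z_3=1$ in $\Gamma^k1$ gives the Laurent polynomial
\[
G_k(q)=\sum_{w\in\Sigma^k}\sigma(w)\,q^{x(w)} .
\]
On the other hand, $1=\Phi_{(0,0,0)}$ and the rules are deterministic. So $\Gamma^k1=0$ if the run has fewer than $k$ steps. Otherwise $\Gamma^k1=\Phi_c\prod_{i=1}^r(q^{n_i}-1)$, where $c$ is reached after $k$ steps and $n_1,\dots,n_r\ge1$ are the counter values at which decrements were executed. At $z_1=z_2=z_3=1$, the polynomial $\Phi_c$ equals $1$ if $c=(0,0,0)$ and $0$ otherwise. Hence $G_k=0$ unless the run returns to $(0,0,0)$ at step $k$, in which case
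\[
G_k(q)=\prod_{i=1}^r(q^{n_i}-1)\qquad\text{with } r\ge1 .
\]

Let $\delta=\eps^{k+2}$ and $S_k=\sum_{w\in\Sigma^k}\sigma(w)f(\delta x(w))$. The sum $S_k$ is obtained from $G_k$ by replacing each monomial $q^x$ with $f(\delta x)$. Thus $S_k=0$ if the run does not return at step $k$. If it does, then $q^{n_1+\dots+n_r}$ occurs in $G_k$, so $\delta(n_1+\dots+n_r)=\theta(w)<1$ for some $w$. Then
\[
S_k=\sum_{J\subseteq\{1,\dots,r\}}(-1)^{r-|J|}f\Bigl(\delta\sum_{i\in J}n_i\Bigr)
=\int_0^{\delta n_1}\!\!\cdots\int_0^{\delta n_r}f^{(r)}(\xi_1+\dots+\xi_r)\,d\xi_r\cdots d\xi_1>0 .
\]
The empty word contributes $f(0)=0$, so $S(f,p)=\sum_{k\ge1}p^kS_k$. Lemma~\ref{lem:rules} concludes the proof.
\end{proof}

\subsection{Environments with a Prescribed Harmonic Function}\label{sec:harm}

Let $1\le d\le15$ and $m=d+1$. A \term{stencil} of dimension $d$ consists of two $d\times d$ matrices $F^-,F^+$, two column vectors $b^-,b^+$ and two row vectors $u^-,u^+$ of length $d$, all rational and of norm at most $10^{-4}$. Given a stencil at each level $n\in\Z$, consider the following equations in $g_n\in\R$ and $y_n\in\R^d$:
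\begin{align}
y_n&=F_n^-y_{n-1}+F_n^+y_{n+1}+b_n^-g_{n-1}+b_n^+g_n,\label{eq:y}\\
g_n-g_{n-1}&=u_n^-y_{n-1}+u_n^+y_{n+1}.\label{eq:g}
\end{align}
A solution is \term{tame} if $g_n>0$ and $\|y_n\|\le\frac1{60}\min(g_{n-1},g_n)$ for all $n$.

We now associate a layer with each stencil, so that solutions give harmonic functions. The number $g_n$ will be the increase of the average of the function from level $n$ to level $n+1$, and $y_n$ will record its deviation from the average within level $n$.

Let $\pi=(\frac1m,\dots,\frac1m)$. Let $B$ be the $m\times d$ matrix formed by the identity matrix followed by the row $(-1,\dots,-1)$. Let $C$ be the $d\times m$ matrix whose $i$th row is the $i$th unit row minus $\pi$. Then
\[
\pi\one=1,\qquad \pi B=0,\qquad C\one=0,\qquad CB=I,\qquad \|B\|=d,\qquad \|C\|\le2 .
\]
Define
\begin{equation}\label{eq:layer}
\begin{aligned}
P&=\tfrac13\one\pi+BF^+C+Bb^+\pi-\tfrac13\one u^+C,\\
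Q&=\tfrac13\one\pi+BF^-C-Bb^-\pi-\tfrac13\one u^-C,\\
R&=\tfrac13\one\pi+B(b^--b^+)\pi .
\end{aligned}
\end{equation}
We have $(P+Q+R)\one=\one$. Every entry differs from $\frac1{3m}\ge\frac1{48}$ by at most $(3d+1)10^{-4}\le0.0046$, and is therefore positive. So $(P,Q,R)$ is a layer.

\begin{lemma}\label{lem:harm}
Let $(g_n,y_n)$ be a tame solution. Define $s_0=0$ and $s_{n+1}=s_n+g_n$ for all $n\in\Z$, and let $H(n,i)$ be the $i$th entry of $H_n=s_n\one+By_n$. Then $H(Z_t)$ is a martingale for the walk in the environment given by~\eqref{eq:layer}, and
\begin{equation}\label{eq:close}
|H(n,i)-s_n|\le\tfrac14\min(g_{n-1},g_n).
\end{equation}
\end{lemma}

\begin{proof}
Since $\pi H_n=s_n$ and $CH_n=y_n$, the vector $P_nH_{n+1}+Q_nH_{n-1}+R_nH_n$ equals
\[
\tfrac13\bigl(s_{n-1}+s_n+s_{n+1}-u_n^-y_{n-1}-u_n^+y_{n+1}\bigr)\one
+B\bigl(F_n^-y_{n-1}+F_n^+y_{n+1}+b_n^-g_{n-1}+b_n^+g_n\bigr).
\]
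As $s_{n-1}+s_{n+1}=2s_n+g_n-g_{n-1}$, the first term is $s_n\one$ by~\eqref{eq:g}. The second is $By_n$ by~\eqref{eq:y}. So $H$ is harmonic. The bound follows from tameness and $\|B\|\le15$.
\end{proof}

Consider a model in which the layer of each type comes from a stencil. We call it \term{solved} if, for almost every sequence of types, we are given a tame solution such that
\[
\rho_n=g_n/g_{n-1}
\]
lies in $[\frac12,2]$ and is a fixed measurable function of the sequence of types shifted by $n$. The sequence $(\rho_n)$ is then stationary and ergodic. It plays the role of Solomon's ratio.

\begin{lemma}\label{lem:crit}
A solved model is recurrent if $\E\log\rho_0=0$, and transient to the right if $\E\log\rho_0<0$.
\end{lemma}

\begin{proof}
Let $s_{-\infty}$ and $s_{+\infty}$ be the limits of the increasing sequence $(s_n)$. By~\eqref{eq:close}, we have $s_{n-1}<H(n,i)<s_{n+1}$.

Fix an environment in which $s_{-\infty}=-\infty$, and let $n>0$. The martingale $H(Z_t)$ stopped on reaching level $n$ is bounded above, so it converges almost surely to a finite limit. Almost surely, the walk does not remain in a finite set of levels. If it never reached level $n$, we would therefore have $\liminf X_t=-\infty$ and $\liminf H(Z_t)=-\infty$. This has probability zero, so $\limsup X_t=+\infty$ almost surely. Symmetrically, $s_{+\infty}=+\infty$ implies $\liminf X_t=-\infty$.

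Suppose that $\E\log\rho_0=0$. Apply Theorem~\ref{thm:Atk} to $(\log\rho_n)$ and to its reversal. Almost surely, $g_n\ge g_0/2$ for infinitely many positive and infinitely many negative $n$. Hence $s_{\pm\infty}=\pm\infty$ and the model is recurrent.

Suppose that $\E\log\rho_0<0$. By the ergodic theorem, $s_{-\infty}=-\infty$ and $s_{+\infty}<\infty$ almost surely. Then $H(Z_t)$ is bounded above and converges. Its limit is $s_{+\infty}$, because $\limsup X_t=+\infty$. On all levels up to $n$ we have $H<s_{n+1}<s_{+\infty}$, so $X_t\to+\infty$.
\end{proof}

\subsection{The Reduction}\label{sec:red}

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
Take the signed system of Proposition~\ref{prop:signed}, and let $M_a=\eps\sigma(a)N_a$. We use $K=2|\Sigma|+2$ types, with the following stencils of dimension $5$. Components that are not listed are zero.
\begin{center}
\begin{tabular}{ll}
Type & Stencil\\ \hline
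$\src$ & $b^+=\eps\iota$\\
$\rd$ & $u^-=u^+=-\eps\ell$\\
$\overrightarrow{a}$, for $a\in\Sigma$ & $F^-=M_a$\\
$\overleftarrow{a}$, for $a\in\Sigma$ & $F^+=M_a$
\end{tabular}
\end{center}
By~\eqref{eq:layer}, they define a model of width $6$. We now solve it.

Say that level $n$ \emph{carries} the word $w=a_1\cdots a_k$, where $k\ge0$, in either of two cases:
\begin{itemize}
\item levels $n-k,n-k+1,\dots,n$ have types $\src,\overrightarrow{a_1},\dots,\overrightarrow{a_k}$;
\item levels $n+k,n+k-1,\dots,n$ have types $\src,\overleftarrow{a_1},\dots,\overleftarrow{a_k}$.
\end{itemize}
A level carries at most one word. Let $\eta_n=\eps M_{a_k}\cdots M_{a_1}\iota$ if level $n$ carries $w$, and $\eta_n=0$ if it carries no word. We always have $\|\eta_n\|\le\eps$, and when level $n$ carries $w$ we have
\[
\eps\ell\eta_n=\sigma(w)\,\theta(w).
\]
Define
\[
\rho_n=\frac{1-\eps\ell\eta_{n-1}}{1+\eps\ell\eta_{n+1}}\quad\text{if level $n$ has type $\rd$},\qquad\rho_n=1\quad\text{otherwise}.
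\]
Let $g_0=1$, $g_n=\rho_ng_{n-1}$ for all $n\in\Z$, and $y_n=\eta_ng_n$. A level of type $\rd$ carries no word, so at each level either $\eta_n=0$ or $\rho_n=1$. Thus
\begin{equation}\label{eq:both}
y_n=\eta_ng_n=\eta_ng_{n-1}\qquad\text{for all } n .
\end{equation}

We check~\eqref{eq:y}. At a level of type $\src$ we have $y_n=\eps\iota g_n$, and at a level of type $\rd$ we have $y_n=0$, as required. Suppose that level $n$ has type $\overrightarrow a$. Then level $n-1$ cannot carry a non-empty word by the second case of the definition. So level $n$ carries a word if and only if level $n-1$ does, and its word is that of level $n-1$ followed by $a$. Hence $\eta_n=M_a\eta_{n-1}$, and~\eqref{eq:both} gives $y_n=M_ay_{n-1}$. The type $\overleftarrow a$ is symmetric.

We check~\eqref{eq:g}. At a level that is not of type $\rd$, both sides vanish. At a level of type $\rd$, by~\eqref{eq:both} the equation reads
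\[
g_n-g_{n-1}=-\eps\ell\eta_{n-1}\,g_{n-1}-\eps\ell\eta_{n+1}\,g_n,
\]
which is the definition of $\rho_n$. The solution is tame by~\eqref{eq:both}, and $\rho_n\in[\frac12,2]$. So the model is solved.

For each word $w$, the probability that level $0$ has type $\rd$ and level $-1$ carries $w$ is $K^{-|w|-2}$. The same holds with level $1$ in place of level $-1$. Treating the numerator and the denominator of $\rho_0$ separately, and using that $\artanh$ is odd, we obtain
\begin{equation}\label{eq:drift}
\E\log\rho_0=\sum_{w\in\Sigma^*}K^{-|w|-2}\log\frac{1-\sigma(w)\theta(w)}{1+\sigma(w)\theta(w)}
=-\frac2{K^2}\,S\Bigl(\artanh,\frac1K\Bigr).
\end{equation}
By Proposition~\ref{prop:signed}, this is negative if the machine halts and zero otherwise. Lemma~\ref{lem:crit} concludes the proof.
\end{proof}

\section{Undecidability of the Ballisticity Problem}\label{sec:bal}

We now show that the speed remains out of reach once transience is known.

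\begin{theorem}\label{thm:bal}
The ballisticity problem is undecidable for models of width $16$. More precisely, from a two-counter machine one can compute a model of width $16$ that is transient to the right, and that is ballistic if and only if the machine halts.
\end{theorem}

We first extend Solomon's second criterion to solved models. We write $\asymp$ for equality up to positive factors that depend only on the model.

\begin{lemma}\label{lem:speed}
A solved model with $\E\log\rho_0<0$ is ballistic if and only if $\E\sum_{j\le0}g_0/g_j<\infty$.
\end{lemma}

\begin{proof}
The model is transient to the right by Lemma~\ref{lem:crit}. By Theorem~\ref{thm:Roi} and the paragraph after it, it suffices to show that $E_\omega T\asymp\sum_{j\le0}g_0/g_j$ for almost every $\omega$.

For sites $z,z'$ in levels $n<n'$, inequality~\eqref{eq:close} gives
\[
\tfrac12(s_{n'}-s_n)\le H(z')-H(z)\le\tfrac32(s_{n'}-s_n).
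\]
Let $i<n<k$, and let $\alpha$ be the probability that the walk, started at a given site of level $n$, hits level $k$ before level $i$. By optional stopping, $\alpha/(1-\alpha)$ is within a factor $3$ of $(s_n-s_i)/(s_k-s_n)$. Hence
\[
\alpha\asymp\frac{s_n-s_i}{s_k-s_i},\qquad 1-\alpha\asymp\frac{s_k-s_n}{s_k-s_i}.
\]
These estimates also hold trivially for $n=i$ and for $n=k$.

Fix $j\le0$. From level $0$, the walk visits level $j$ before time $T$ with probability $\asymp g_0/(s_1-s_j)$. From any site of level $j$, in order to hit level $1$ without another visit to level $j$, it must step to level $j+1$ and then hit level $1$ before level $j$. This has probability $\asymp g_j/(s_1-s_j)$. Otherwise it almost surely visits level $j$ again before time $T$, since it is transient to the right. By comparison with geometric variables, the expected number of visits to level $j$ before time $T$ is
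\[
\asymp\frac{g_0}{s_1-s_j}\cdot\frac{s_1-s_j}{g_j}=\frac{g_0}{g_j}.
\]
Summing over $j\le0$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bal}]
Take again the signed system of Proposition~\ref{prop:signed}. This time each word is evaluated in both directions at once. The types are the letters of $\Sigma$ and a separator $\sharp$, so there are $K=|\Sigma|+1$ of them. The stencils have dimension $15$, and we write $y=(y^1,y^2,y^3)$ with three components in $\R^5$. The stencil of a letter $a$ has
\[
F^-=\diag\bigl(\eps N_a,\ \eps\sigma(a)N_a,\ 0\bigr),\qquad F^+=\diag\bigl(0,\ 0,\ \eps N_a^{\top}\bigr).
\]
The stencil of $\sharp$ has
\[
b^+=(\eps\iota,\eps\iota,0),\qquad b^-=(0,0,\eps\ell^{\top}),\qquad
u^-=(-\eps\ell,-\eps\ell,0),\qquad u^+=(0,0,\eps\iota^{\top}).
\]
All other components are zero. The norms are at most $10^{-4}$, since $\|N_a^{\top}\|\le5\|N_a\|$. This defines a model of width $16$.

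Almost surely, the separators cut the sequence of types into finite words, which we call \emph{blocks}. Let
\[
D(w)=1-\sigma(w)\frac{\theta(w)}{1-\theta(w)} .
\]
At a letter, set $\rho_n=1$. At a separator with the block $w$ on its left and the block $w'$ on its right, set
\begin{equation}\label{eq:rho2}
\rho_n=\frac{1-\theta(w)-\sigma(w)\theta(w)}{1-\theta(w')}=D(w)\,\frac{1-\theta(w)}{1-\theta(w')} .
\end{equation}
Let $g_0=1$ and $g_n=\rho_ng_{n-1}$. Consider a block $w=a_1\cdots a_k$ between separators at levels $n$ and $n+k+1$. Then $g_n=\dots=g_{n+k}$, and we define
\begin{align*}
y^1_{n+i}&=\eps^{i+1}N_{a_i}\cdots N_{a_1}\iota\,g_n &&(0\le i\le k),\\
y^2_{n+i}&=\sigma(a_1\cdots a_i)\,y^1_{n+i} &&(0\le i\le k),\\
y^3_{n+i}&=\eps^{k-i+2}(\ell N_{a_k}\cdots N_{a_i})^{\top}g_n &&(1\le i\le k+1),
\end{align*}
where empty products are the identity. This defines $y$ at every level, and~\eqref{eq:y} holds by construction. At the two ends of the block we have
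\[
\eps\ell\,(y^1_{n+k}+y^2_{n+k})=(1+\sigma(w))\,\theta(w)\,g_{n+k},\qquad \eps\iota^{\top}y^3_{n+1}=\theta(w)\,g_n .
\]
So at a separator in level $n$ between blocks $w$ and $w'$, equation~\eqref{eq:g} reads
\[
g_n-g_{n-1}=-(1+\sigma(w))\,\theta(w)\,g_{n-1}+\theta(w')\,g_n,
\]
which is~\eqref{eq:rho2}. At a letter, both sides of~\eqref{eq:g} vanish. Finally $\rho_n\in[\frac12,2]$ and $\|y_n\|\le\eps\max(g_{n-1},g_n)$, so the solution is tame and the model is solved.

Let $W$ be a random word that equals $w$ with probability $K^{-|w|-1}$. With $f(\xi)=\xi/(1-\xi)$, we have
\[
\E D(W)=1-\tfrac1K\,S\bigl(f,\tfrac1K\bigr).
\]
By Proposition~\ref{prop:signed}, this is less than $1$ if the machine halts, and equal to $1$ otherwise.

The function $D$ is not constant: it equals $1$ on the empty word, and differs from $1$ when $x(w)\ne0$. By the strict form of Jensen's inequality, $\E\log D(W)<\log\E D(W)\le0$. Given that level $0$ is a separator, each of the two adjacent blocks has the law of $W$. So~\eqref{eq:rho2} gives $\E\log\rho_0=\frac1K\E\log D(W)<0$, and the model is transient to the right whether or not the machine halts.

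Let $n_0>n_1>\cdots$ be the non-positive levels of type $\sharp$. For $i\ge1$, let $W_i$ be the block between $n_i$ and $n_{i-1}$. These blocks are independent copies of $W$. For $n_0\le j\le0$ we have $g_0/g_j=1$, and the number of such $j$ has mean $K$. For $n_i\le j<n_{i-1}$, the fractions in~\eqref{eq:rho2} telescope, and
\[
g_0/g_j=\rho_{n_0}\cdots\rho_{n_{i-1}}\asymp D(W_1)\cdots D(W_i)\asymp D(W_1)\cdots D(W_{i-1}).
\]
The number of such $j$ is $|W_i|+1$, which has mean $K$ and is independent of $W_1,\dots,W_{i-1}$. Therefore
\[
\E\sum_{j\le0}\frac{g_0}{g_j}\asymp K+K\sum_{i\ge1}\bigl(\E D(W)\bigr)^{i-1}.
\]
This is finite if and only if the machine halts, and Lemma~\ref{lem:speed} concludes the proof.
\end{proof}

\begin{remark}
The parameter $\eps$ may be taken as small as we like. So for every fixed rational $\gamma>0$, Theorems~\ref{thm:rec} and~\ref{thm:bal} remain true for models in which all transition probabilities are within $\gamma$ of $\frac1{3m}$.
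\end{remark}

\section{Corollaries}\label{sec:cor}

We record two consequences of Theorem~\ref{thm:rec} and of its proof.

\subsection{The Exact Degree of the Recurrence Problem}\label{sec:degree}

\begin{theorem}\label{thm:complete}
The recurrence problem is $\Pi^0_1$-complete, both in general and for models of width $6$.
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:BG} and~\ref{thm:comp}, the models that are not recurrent can be enumerated: approximate $\lambda$ until it is separated from $0$. Hardness follows from Theorem~\ref{thm:rec}.
\end{proof}

In particular, no recursively enumerable collection of decidable sufficient conditions for recurrence covers all recurrent models of width $6$.

\subsection{Walks with Bounded Jumps on $\Z$}

A \term{local model} of radius $r$ consists of a finite set of labels and a finite table. The points of $\Z$ receive independent uniform labels. The table gives the law of the jump from a point, with rational probabilities, as a function of the labels within distance $r$ of that point. The resulting environment is stationary and has finite range of dependence.

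\begin{theorem}\label{thm:Z}
Recurrence is undecidable for local models of radius $11$ in which all jumps have length at most $11$ and each of the jumps $-1$ and $+1$ always has probability at least $1/20$.
\end{theorem}

\begin{proof}
Take the $K$ types of Section~\ref{sec:red}. A label is a pair formed by an element of $\{1,\dots,6\}$ and a type. A \emph{cell} is an interval of six points whose first components read $1,2,\dots,6$. Its type is the second component of the label of its first point. Distinct cells are disjoint. The cells and the remaining single points partition $\Z$ into intervals, which we use as levels. A cell receives the stencil of its type, and a single point receives the zero stencil.

Define the transitions by~\eqref{eq:layer}, where $\one$ and $B$ refer to the current level, and $\pi$ and $C$ to the target level. For a single point, take $\one=\pi=(1)$, and let $B$ and $C$ be the zero row and the zero column of length $5$. The probabilities from each point sum to $1$. Each point of the same or an adjacent level is reached with probability at least $\frac1{18}-16\cdot10^{-4}>\frac1{20}$. Jumps have length at most $11$, and their law is determined by the labels within distance $11$.

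Define $\eta_n$, $\rho_n$, $g_n$ and $y_n$ as in Section~\ref{sec:red}, regarding single points as levels of a further type. They carry no word and have $\rho_n=1$. Equations~\eqref{eq:y} and~\eqref{eq:g} hold as before. Since $y_n=0$ at single points, the identities $\pi H_n=s_n$ and $CH_n=y_n$ hold at every level, and Lemma~\ref{lem:harm} remains valid.

Attach the value $\log\rho_n$ to the first point of level $n$, and the value $0$ to its other points. This gives a bounded stationary ergodic sequence indexed by the points of $\Z$. A cell of a given type starts at a given point with probability $p=6^{-6}/K$, and such events are independent for disjoint intervals. As in~\eqref{eq:drift}, the mean of the sequence is therefore $-2p^2S(\artanh,p)$.

Up to an additive constant, the partial sums of this sequence are the numbers $\log g_n$, each repeated at most six times. So the proof of Lemma~\ref{lem:crit} applies. The walk is transient to the right if the machine halts, and recurrent otherwise.
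\end{proof}

\section*{Conclusions}

Solomon's criteria make recurrence and ballisticity decidable at width $1$. We have shown that no comparable criteria exist on general strips, even for i.i.d.\ environments that are arbitrarily close to the symmetric walk. Recurrence is undecidable at width $6$, and ballisticity at width $16$.

We do not know the least widths at which these problems become undecidable; in particular, recurrence remains open for widths $2$ to $5$. The question also remains open in Key's original setting of bounded jumps on $\Z$ with i.i.d.\ sites. Our constructions use the fact that the sites of a level share one random type, so that setting seems to call for a different idea.

\begin{thebibliography}{99}

\bibitem{Atk76} G.~Atkinson. Recurrence of co-cycles and random walks. \emph{J. London Math. Soc. (2)} 13 (1976), 486--488.

\bibitem{BG00} E.~Bolthausen and I.~Goldsheid. Recurrence and transience of random walks in random environments on a strip. \emph{Comm. Math. Phys.} 214 (2000), 429--447.

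\bibitem{BG08} E.~Bolthausen and I.~Goldsheid. Lingering random walks in random environment on a strip. \emph{Comm. Math. Phys.} 278 (2008), 253--288.

\bibitem{Bre04} J.~Br\'emont. Random walks in random medium on $\Z$ and Lyapunov spectrum. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 40 (2004), 309--336.

\bibitem{CMP98} F.~Comets, M.~Menshikov and S.~Popov. Lyapunov functions for random walks and strings in random environment. \emph{Ann. Probab.} 26 (1998), 1433--1445.

\bibitem{Gam02} D.~Gamarnik. On deciding stability of constrained homogeneous random walks and queueing systems. \emph{Math. Oper. Res.} 27 (2002), 272--293.

\bibitem{GR04} G.~Gasper and M.~Rahman. \emph{Basic Hypergeometric Series}. Second edition, Cambridge University Press, 2004.

\bibitem{Gol08} I.~Goldsheid. Linear and sub-linear growth and the CLT for hitting times of a random walk in random environment on a strip. \emph{Probab. Theory Related Fields} 141 (2008), 471--511.

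\bibitem{Key84} E.~S.~Key. Recurrence and transience criteria for random walk in a random environment. \emph{Ann. Probab.} 12 (1984), 529--560.

\bibitem{LR94} R.~Lima and M.~Rahibe. Exact Lyapunov exponent for infinite products of random matrices. \emph{J. Phys. A} 27 (1994), 3427--3437.

\bibitem{Min67} M.~L.~Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem{Roi08} A.~Roitershtein. Transient random walks on a strip in a random environment. \emph{Ann. Probab.} 36 (2008), 2354--2387.

\bibitem{Slo21} D.~J.~Slonim. Random walks in Dirichlet random environments on $\Z$ with bounded jumps. arXiv:2104.14950, 2021.

\bibitem{Sol75} F.~Solomon. Random walks in a random environment. \emph{Ann. Probab.} 3 (1975), 1--31.

\bibitem{Tar51} A.~Tarski. \emph{A Decision Method for Elementary Algebra and Geometry}. University of California Press, 1951.

\bibitem{Tou15} L.~Tournier. Asymptotic direction of random walks in Dirichlet environment. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 51 (2015), 716--726.

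\bibitem{TB97} J.~N.~Tsitsiklis and V.~D.~Blondel. The Lyapunov exponent and joint spectral radius of pairs of matrices are hard---when not impossible---to compute and to approximate. \emph{Math. Control Signals Systems} 10 (1997), 31--40.

\bibitem{Tur69} P.~Turakainen. Generalized automata and stochastic languages. \emph{Proc. Amer. Math. Soc.} 21 (1969), 303--309.

\end{thebibliography}

\end{document}
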